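\documentclass[a4paper, reqno]{amsart}

\usepackage[utf8]{inputenc}
\usepackage{mathtools}
\usepackage[colorlinks, citecolor=black, linkcolor=black,
urlcolor=black]{hyperref}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Ccal}{\mathcal{C}}
\newcommand{\Rcal}{\mathcal{R}}
\newcommand{\cop}{\mathrm{COP}}
\newcommand{\cp}{\mathrm{CP}}
\newcommand{\orto}{\mathrm{O}}
\newcommand{\sub}[2]{\mathrm{Sub}(#1, #2)}
\newcommand{\lass}[1]{\mathrm{lass}_{#1}}
\newcommand{\defi}[1]{\textit{#1}}
\DeclareMathOperator{\trace}{tr}

\title[Convergence of hierarchies for distance-avoiding sets]{A short proof of
  convergence of the hierarchies for distance-avoiding sets}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{document}

\begin{abstract}
  How much of the unit sphere in~$\R^n$ can a measurable set cover if some inner
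  products between its points are forbidden?  Bekker, Kuryatnikova, Oliveira,
  and Vera gave hierarchies of upper bounds that converge to the answer
  for~$n \geq 3$.  We give a short, self-contained proof of their theorem by
  constructing dual solutions from a Motzkin--Straus inequality with a singular
  kernel.  The proof needs neither spherical harmonics nor the exactness of the
  completely positive formulation, which comes out as a consequence.  The same
  argument proves their theorem for graphs with thick edge sets.
\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\section{Introduction}

Given~$D \subseteq (-1, 1)$, join two points of the unit
sphere~$S^{n-1} \subseteq \R^n$ whenever their inner product lies in~$D$, and
call the resulting graph~$G(S^{n-1}, D)$.  A set of vertices is
\defi{independent} if no two of its points are adjacent.  For a graph~$G$ whose
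vertex set carries a measure~$\omega$, the parameter of interest is the
\defi{measurable independence number}
\[
  \alpha_\omega(G) = \sup\{\, \omega(I) : \text{$I$ is measurable and
    independent}\,\}.
\]

The case~$D = \{0\}$ is a problem of Witsenhausen~\cite{Witsenhausen1974}.
Kalai~\cite{Kalai2015} conjectured that two opposite caps of radius~$\pi/4$ are
optimal, and a recent preprint of Ibiapina, Gomes, Pio, Belo, and
Ferreira~\cite{IbiapinaGPBF2026} announces a proof.  For general~$D$, upper
bounds come from convex optimization.

%=====================================================================

\subsection{Hierarchies}

Motzkin and Straus~\cite{MotzkinS1965} showed that a finite graph with adjacency
matrix~$W$ and independence number~$\alpha$ satisfies
\begin{equation}%
  \label{eq:finite-ms}
  \|f\|^2 + \langle Wf, f\rangle \geq 1/\alpha
\end{equation}
for every probability vector~$f$.  De Klerk and Pasechnik~\cite{KlerkP2002}
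derived from this a converging hierarchy of bounds for~$\alpha$, which
Kuryatnikova and Vera~\cite{KuryatnikovaV2018} carried over to packing problems
such as the kissing number problem.

For~$G(S^{n-1}, D)$, Bachoc, Nebe, Oliveira, and Vallentin~\cite{BachocNOV2009}
defined an analogue of the Lovász theta number.  DeCorte, Oliveira, and
Vallentin~\cite{DeCorteOV2022} proved that it becomes exact when restricted to
completely positive kernels.  Bekker, Kuryatnikova, Oliveira, and
Vera~\cite{BekkerKOV} then introduced a completely positive
hierarchy~$\gamma_r$.  Their main theorem~\cite[Theorem~5.5]{BekkerKOV} is that
$\gamma_r(G) \to \alpha_\omega(G)$ for~$G = G(S^{n-1}, D)$ when~$n \geq 3$
and~$D$ is closed.  They also treat graphs with thick edge
sets~\cite[Theorem~5.6]{BekkerKOV}, and they deduce that the Lasserre hierarchy
and the $k$-point bound converge.

Their proof takes a limit of feasible solutions and has three parts.  The limit
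vanishes on edges by Schoenberg's theorem and the asymptotics of Jacobi
polynomials.  It is completely positive by an infinite-dimensional Pólya theorem
and an approximation theorem for copositive kernels.  Finally, its value is at
most~$\alpha_\omega(G)$ by the exactness
theorem~\cite[Theorem~5.1]{DeCorteOV2022}, which itself rests on a description
of extreme points, on Choquet's theorem, and on a Lebesgue density theorem for
the group.  Bekker's thesis~\cite[Chapter~5]{Bekker2026} is a more recent
account.  By its own description it builds on the two theorems above, removing
the group action from the thick case and supplying an exactness theorem for it.

%=====================================================================

\subsection{A direct approach}

In this paper we take no limit of feasible solutions, and we use none of the
three parts.  We return to~\eqref{eq:finite-ms} instead.  Since the edge set may
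have measure zero, we replace the adjacency matrix by a \defi{penalty}: a
nonnegative kernel that is not integrable near any edge, yet pairs boundedly
with feasible solutions.  Truncating the penalty and averaging it over a finite
partition gives a dual solution of~$\gamma_r(G)$ (Theorem~\ref{thm:penalty}).
On the sphere, a penalty is obtained from the Cauchy--Schwarz inequality
(Theorem~\ref{thm:sphere}); for thick edge sets one can be written down at once
(Theorem~\ref{thm:thick}).  Beyond basic measure theory, we use only that
bounded sequences in a Hilbert space have weakly convergent subsequences and
that square-integrable kernels define compact operators.  We do not revisit the
numerical bounds of~\cite{BekkerKOV}.

The contribution is the use of a penalty; the steps around it have precedents.
Kuryatnikova and Vera~\cite{KuryatnikovaV2018} built dual solutions
from~\eqref{eq:finite-ms} for the kissing number.  Passing to the support of a
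weak limit is how DeCorte and Pikhurko~\cite{DeCorteP2016} obtain optimal sets,
and Bukh~\cite{Bukh2008} and Castro-Silva~\cite{CastroSilva2023} proved related
supersaturation results.  Lemma~\ref{lem:support} adapts the density-point
argument of~\cite{CastroSilva2023, DeCorteOV2022, DeCorteP2016}, with a majority
vote in place of the density theorem.  Averaging over partitions and applying
Cauchy--Schwarz on the support both occur in~\cite{DeCorteOV2022}.  The
count~\eqref{eq:count} is the standard proof of the quadratic case of Pólya's
theorem (cf.~Bomze and De Klerk~\cite{BomzeK2002}).
Section~\ref{sec:lasserre} follows~\cite{BekkerKOV} and is included for
completeness.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\section{Preliminaries}%
\label{sec:prelim}

Throughout,~$\Gamma$ is a compact group with Haar probability measure~$\mu$ that
acts continuously and transitively on a compact Hausdorff space~$V$.  The
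pushforward of~$\mu$ under~$\sigma \mapsto \sigma x$ is the same for
all~$x \in V$; we call it~$\omega$, and we use the same letter for its
powers\footnote{If the spaces are not metrizable, products of measures are Radon
  products, for which Fubini's theorem holds~\cite[\S7.4]{Folland1999}.}.  A
graph~$G = (V, E)$ is \defi{homogeneous} if~$E$, seen as a symmetric subset
of~$V^2$, is $\Gamma$-invariant.

For the sphere we take~$\Gamma = \orto(n)$, so~$\omega$ is the normalized
surface measure.  Nothing is lost by normalizing, since scaling~$\omega$
scales~$\alpha_\omega(G)$ and all the bounds below by the same factor.

%=====================================================================

\subsection{Kernels}

A \defi{kernel} is a symmetric measurable function on~$V^2$; a square-integrable
kernel is identified with its integral operator.  We write~$J$ for the
constant-one kernel,~$\chi_S$ for the characteristic function of~$S$,
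and~$(f \otimes f)(x, y) = f(x) f(y)$.  The integral of the product of two
functions is denoted by~$\langle\cdot, \cdot\rangle$, also when they take values
in~$[0, \infty]$, with~$0 \cdot \infty = 0$.

A continuous kernel~$A$ is \defi{positive semidefinite} if all its finite
principal submatrices are.  By taking Riemann sums we then have
\begin{equation}%
  \label{eq:psd-measure}
  \iint A(x, y)\, d\rho(x) d\rho(y) \geq 0
\end{equation}
for every finite signed measure~$\rho$.  (This definition agrees with positivity
of the operator; see Bochner~\cite{Bochner1941}.)
Write~$\trace A = \int_V A(x, x)\, d\omega(x)$.  The $2 \times 2$ submatrices
give
\begin{equation}%
  \label{eq:psd-minor}
  |A(x, y)| \leq \sqrt{A(x, x) A(y, y)} \leq (A(x, x) + A(y, y))/2,
\end{equation}
and in particular~$\|A\|_2 \leq \trace A$.

%=====================================================================

\subsection{Averaging over the group}

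For a bounded kernel~$A$, set
\[
  (\Rcal A)(x, y) = \int_\Gamma A(\sigma x, \sigma y)\, d\mu(\sigma).
\]
This kernel is invariant, and it inherits continuity and positive
semidefiniteness from~$A$.  If~$W$ is an invariant kernel, then
$\langle W, A\rangle = \langle W, \Rcal A\rangle$ by Fubini's theorem, provided
that~$W$ is bounded or that~$W$ and~$A$ are nonnegative.

For measurable~$S \subseteq V$, the two functions
\begin{equation}%
  \label{eq:continuous}
  \begin{split}
    (x_1, \ldots, x_k) \mapsto F_S(x_1, \ldots, x_k) &= \int_\Gamma
    \chi_S(\sigma x_1) \cdots \chi_S(\sigma x_k)\, d\mu(\sigma),\\
    \sigma \mapsto \omega(S \setminus \sigma^{-1} S) &= \int_V \chi_S(x)
    (1 - \chi_S(\sigma x))\, d\omega(x)
  \end{split}
\end{equation}
are continuous.  Indeed, replacing~$\chi_S$ by a
continuous~$g\colon V \to [0, 1]$ makes them continuous and changes them by at
most~$k\|\chi_S - g\|_1$ and~$2\|\chi_S - g\|_1$, respectively, so they are
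uniform limits of continuous functions.  Unless more arguments are
shown,~$F_S$ is the function of two variables~$\Rcal(\chi_S \otimes \chi_S)$.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\section{The completely positive hierarchy}

For~$r \geq 1$, let~$\Ccal_r(V)$ be the cone of kernels~$Z \in L^2(V^2)$ such
that
\begin{equation}%
  \label{eq:cone}
  \sum_{i \neq j} Z(x_i, x_j) \geq 0\qquad\text{for almost
    all~$(x_1, \ldots, x_{r+2}) \in V^{r+2}$.}
\end{equation}
Up to a positive factor, this sum is the average of~$Z(x_1, x_2)$ over all
permutations of the~$r+2$ variables, so this is the cone
of~\cite[\S4]{BekkerKOV}.  Its dual~$\Ccal_r^*(V)$ consists of the
kernels~$A \in L^2(V^2)$ with~$\langle A, Z\rangle \geq 0$ for
all~$Z \in \Ccal_r(V)$.  The \defi{completely positive hierarchy} for a
homogeneous graph~$G = (V, E)$ is
\[
  \begin{array}{r@{\ }l}
    \gamma_r(G) = \sup&\langle A, J\rangle\\
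    &\trace A = 1,\\
    &A(x, y) = 0\quad\text{if~$(x, y) \in E$,}\\
    &\text{$A \in \Ccal_r^*(V)$ is continuous and positive semidefinite.}
  \end{array}
\]
Here and below, an infeasible problem has value~$0$.

Let~$\cop(V)$ be the cone of \defi{copositive} kernels, those~$Z \in L^2(V^2)$
with $\langle Z, f \otimes f\rangle \geq 0$ for all nonnegative~$f \in L^2(V)$.
Let~$\cp(V)$ be its dual, and let~$\vartheta(G, \cp(V))$ be the problem above
with~$\cp(V)$ in place of~$\Ccal_r^*(V)$.  Then
\begin{equation}%
  \label{eq:sandwich}
  \alpha_\omega(G) \leq \vartheta(G, \cp(V)) \leq \gamma_r(G).
\end{equation}
For the first inequality, let~$I$ be an independent set of positive measure.
The kernel~$F_I$ is continuous and is an average of the
kernels~$\chi_{\sigma I} \otimes \chi_{\sigma I}$, so~$F_I / \omega(I)$ is
feasible with value~$\omega(I)$.  For the second, integrate~\eqref{eq:cone}
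against~$f(x_1) \cdots f(x_{r+2})$ with~$f \geq 0$ to see
that~$\Ccal_r(V) \subseteq \cop(V)$.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\section{Convergence}

We first reduce convergence to the existence of a single kernel, and then
construct that kernel for two classes of graphs.

%=====================================================================

\subsection{Penalties}

Let~$G = (V, E)$ be a homogeneous graph.  Denote by~$\Theta(G)$ the set of
invariant, continuous, positive-semidefinite kernels that equal~$1$ on the
diagonal and~$0$ on~$E$.  Note that~$\Rcal A \in \Theta(G)$ whenever~$A$ is
feasible for~$\gamma_r(G)$.  A \defi{penalty} for~$G$ is an invariant
kernel~$W\colon V^2 \to [0, \infty]$ such that
\begin{enumerate}
\item[(i)] $\int_O W\, d\omega = \infty$ for every invariant open
  set~$O \subseteq V^2$ that meets~$E$, and

\item[(ii)] $\langle W, |K|\rangle \leq 1$ for every~$K \in \Theta(G)$.
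\end{enumerate}

\begin{theorem}%
  \label{thm:penalty}
  If a homogeneous graph~$G$ has a penalty, then
  \[
    \lim_{r\to\infty} \gamma_r(G) = \vartheta(G, \cp(V)) = \alpha_\omega(G).
  \]
\end{theorem}

Independent sets enter the proof through the following lemma.

\begin{lemma}%
  \label{lem:support}
  If~$W$ is a penalty for~$G$ and if~$S \subseteq V$ is a measurable set with
  $\int_{S \times S} W\, d\omega < \infty$,
  then~$\omega(S) \leq \alpha_\omega(G)$.
\end{lemma}

\begin{proof}
We have~$\langle W, F_S\rangle = \int_{S \times S} W\, d\omega < \infty$, so~$W$
is integrable over the invariant open set~$\{F_S > c\}$ for every~$c > 0$.
By~(i), the kernel~$F_S$ vanishes on~$E$.

Fix~$\delta > 0$.  By~\eqref{eq:continuous}, the identity of~$\Gamma$ has an
open neighborhood~$U$ on which $\omega(S \setminus \sigma^{-1} S) < \delta$;
note that~$\mu(U) > 0$.  Consider the measurable set
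\[
  I = \bigl\{\, x \in V : \mu(\{\, \sigma \in U : \sigma x \in S\,\}) >
  \mu(U)/2\,\bigr\}.
\]
Two subsets of~$U$ of measure greater than~$\mu(U)/2$ meet in positive measure.
So~$F_S > 0$ on~$I \times I$, and~$I$ is independent.  Moreover,
\[
  \begin{split}
    \frac{\mu(U)}{2}\, \omega(S \setminus I) &\leq \int_S \mu(\{\, \sigma \in
    U : \sigma x \notin S\,\})\, d\omega(x)\\
    &= \int_U \omega(S \setminus \sigma^{-1} S)\, d\mu(\sigma) \leq
    \delta\mu(U).
  \end{split}
\]
Hence~$\omega(S) \leq \omega(I) + 2\delta \leq \alpha_\omega(G) + 2\delta$ for
every~$\delta > 0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:penalty}]
Let~$W$ be a penalty.  Fix~$\epsilon > 0$ and~$\lambda > 0$
with $\lambda\alpha_\omega(G) < 1$, and write~$W_m = \min\{\epsilon W, m\}$.
Call~$f \in L^2(V)$ a \defi{density} if~$f \geq 0$ and~$\int_V f\, d\omega = 1$.
We claim that, for some integer~$m \geq 1$,
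\begin{equation}%
  \label{eq:ms}
  \|f\|_2^2 + \langle W_m f, f\rangle \geq \lambda\qquad\text{for every
    density~$f$.}
\end{equation}

Suppose that for each~$m$ some density~$f_m$ violates~\eqref{eq:ms}.
Then~$\|f_m\|_2^2 < \lambda$, so a subsequence converges weakly to a density~$f$
with~$\|f\|_2^2 \leq \lambda$.  For~$m \geq k$ we
have~$\langle W_k f_m, f_m\rangle \leq \langle W_m f_m, f_m\rangle < \lambda$.
Since~$W_k$ is a compact operator, it follows
that~$\langle W_k f, f\rangle \leq \lambda$ for all~$k$, and monotone
convergence gives $\langle W, f \otimes f\rangle \leq \lambda/\epsilon$.  Thus
Lemma~\ref{lem:support} applies to~$\{f > c\}$ for every~$c > 0$, and so
$\omega(\{f > 0\}) \leq \alpha_\omega(G)$.  By Cauchy--Schwarz,
\[
  1 = \biggl(\int_V f\, d\omega\biggr)^2 \leq \alpha_\omega(G) \|f\|_2^2 \leq
  \lambda\alpha_\omega(G) < 1,
\]
a contradiction.  This proves the claim; fix such an~$m$.

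Next we turn~\eqref{eq:ms} into an element of~$\Ccal_r(V)$.  Partition~$V$ into
finitely many cells of positive measure so that the kernel~$W'$, obtained by
averaging~$W_m$ over each product of two cells,
satisfies~$\|W' - W_m\|_2 \leq \epsilon$.  This is possible because step kernels
are dense among square-integrable kernels and averaging is an orthogonal
projection.  For~$x$ in the cell~$P$, let~$u_x = \chi_P / \omega(P)$, and set
\[
  Z(x, y) = \langle u_x, u_y\rangle + \langle W_m u_x, u_y\rangle
  = \langle u_x, u_y\rangle + W'(x, y).
\]
This kernel takes finitely many values; let~$M$ be the largest.  Given~$x_1$,
\dots,~$x_N \in V$, where~$N = r + 2$, apply~\eqref{eq:ms} to the
density~$(u_{x_1} + \cdots + u_{x_N}) / N$ and remove the~$N$ diagonal terms to
get
\begin{equation}%
  \label{eq:count}
  \sum_{i \neq j} Z(x_i, x_j) \geq \lambda N^2 - MN \geq N (N - 1)
  \Bigl(\lambda - \frac{M}{r+1}\Bigr).
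\end{equation}
In other words,~$Z - (\lambda - M / (r+1)) J \in \Ccal_r(V)$ for
every~$r \geq 1$.

Finally, let~$A$ be feasible for~$\gamma_r(G)$.  Then
\[
  \Bigl(\lambda - \frac{M}{r+1}\Bigr) \langle A, J\rangle \leq \langle A,
  Z\rangle = \sum_P \frac{1}{\omega(P)} \int_{P \times P} A\, d\omega + \langle
  A, W'\rangle.
\]
By~\eqref{eq:psd-minor}, the sum over the cells is at most~$\trace A = 1$.
From~$\|A\|_2 \leq 1$ and~(ii),
\[
  \langle A, W'\rangle \leq \epsilon + \langle A, W_m\rangle = \epsilon +
  \langle \Rcal A, W_m\rangle \leq \epsilon + \epsilon \langle |\Rcal A|,
  W\rangle \leq 2\epsilon.
\]
As~$M$ depends on neither~$r$ nor~$A$, we get
$\limsup_{r\to\infty} \gamma_r(G) \leq (1 + 2\epsilon) / \lambda$.  To finish,
let~$\epsilon \to 0$ and~$1/\lambda \to \alpha_\omega(G)$ and
use~\eqref{eq:sandwich}.
\end{proof}

%=====================================================================

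\subsection{Convergence for distance graphs}

The next statement contains~\cite[Theorem~5.5]{BekkerKOV}, in which~$D$ is
assumed to be closed.

\begin{theorem}%
  \label{thm:sphere}
  For every~$n \geq 3$ and every~$D \subseteq (-1, 1)$, the
  graph~$G = G(S^{n-1}, D)$ satisfies
  $\lim_{r\to\infty} \gamma_r(G) = \alpha_\omega(G)$.
\end{theorem}

To build a penalty we need the kernels in~$\Theta(G)$ to be uniformly small near
the edges.  Estimates of this kind are known; for instance,
Lafforgue~\cite{Lafforgue2008} obtained a Hölder bound on~$S^2$ from Legendre
polynomials.  We need only equicontinuity, which follows from the familiar fact
that repeated spherical averages have a density (for a similar argument, see
Slutsky~\cite[Appendix~A]{Slutsky2026}).

\begin{lemma}%
  \label{lem:equicontinuous}
  If~$n \geq 3$, then the continuous functions~$a\colon [-1, 1] \to \R$ such
  that $a(1) = 1$ and~$(x, y) \mapsto a(x \cdot y)$ is positive semidefinite
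  on~$S^{n-1}$ form a family that is equicontinuous at every~$t \in (-1, 1)$.
\end{lemma}

\begin{proof}
Fix~$e \in S^{n-1}$ and let~$u$ and~$v$ be independent uniformly random unit
vectors orthogonal to~$e$.  Since~$n \geq 3$, the inner product~$u \cdot v$ has
a probability density, proportional to~$(1 - z^2)^{(n-4)/2}$ on~$(-1, 1)$.
For~$s$, $t \in (-1, 1)$, let~$p_{s,t}$ be the probability density of
\[
  \bigl(se + \sqrt{1 - s^2}\, u\bigr) \cdot \bigl(te + \sqrt{1 - t^2}\, v\bigr)
  = st + \sqrt{(1 - s^2)(1 - t^2)}\; u \cdot v.
\]
Translations and dilations act continuously on~$L^1(\R)$,
so~$(s, t) \mapsto p_{s,t}$ is continuous in the $L^1$ norm.

Let~$\rho_s$ be the distribution of~$se + \sqrt{1 - s^2}\, u$, so~$\rho_1$ is
the point mass at~$e$.  For~$a$ in the family, the bilinear form
$[\rho, \rho'] = \iint a(x \cdot y)\, d\rho(x) d\rho'(y)$ is positive
semidefinite by~\eqref{eq:psd-measure}, and~$|a| \leq 1$
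by~\eqref{eq:psd-minor}.  Since~$[\rho_1, \rho_s] = a(s)$
and~$[\rho_1, \rho_1] = 1$, Cauchy--Schwarz gives
\[
  \begin{split}
    (a(s) - a(t))^2 &= [\rho_1, \rho_s - \rho_t]^2 \leq [\rho_s - \rho_t,
    \rho_s - \rho_t]\\
    &= \int_{-1}^1 a(z) (p_{s,s} - 2p_{s,t} + p_{t,t})(z)\, dz \leq \|p_{s,s} -
    2p_{s,t} + p_{t,t}\|_1.
  \end{split}
\]
The last expression does not involve~$a$ and tends to~$0$ as~$s \to t$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sphere}]
By Theorem~\ref{thm:penalty} it suffices to find a penalty.  If~$D$ is empty,
take~$W = 0$.  Otherwise, let~$t_1$, $t_2$, \dots\ list a countable dense subset
of~$D$, with each element repeated infinitely often.

Every~$K \in \Theta(G)$ has the form~$a(x \cdot y)$, with~$a$ as in
Lemma~\ref{lem:equicontinuous} and~$a(t_j) = 0$.  So there
are~$0 < \delta_j < 1/j$ such that every~$K \in \Theta(G)$
satisfies~$|K| \leq 2^{-j}$ on the band
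$B_j = \{\, (x, y) : |x \cdot y - t_j| < \delta_j\,\}$.  Then
\[
  W = \sum_{j=1}^\infty \frac{\chi_{B_j}}{\omega(B_j)}
\]
is an invariant kernel satisfying~(ii).  An invariant open set that meets~$E$
consists of all pairs whose inner product lies in some open subset of~$[-1, 1]$
that meets~$D$.  It therefore contains~$B_j$ for infinitely many~$j$, and~(i)
holds as well.
\end{proof}

%=====================================================================

\subsection{Convergence for thick edge sets}

The set~$E$ is \defi{$\omega$-thick} if it is measurable and every open set that
meets it does so in positive measure.

\begin{theorem}%
  \label{thm:thick}
  If~$G = (V, E)$ is a homogeneous graph and~$E$ is $\omega$-thick, then
  $\lim_{r\to\infty} \gamma_r(G) = \vartheta(G, \cp(V)) = \alpha_\omega(G)$.
\end{theorem}

For locally independent graphs, the first equality
is~\cite[Theorem~5.6]{BekkerKOV}; in that paper the second equality requires
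further hypotheses.  See Bekker~\cite[Chapter~5]{Bekker2026} for a version
without a group, which we do not treat.

\begin{proof}
Let~$W$ be~$\infty$ on the closure of~$E$ and~$0$ elsewhere.  Thickness
gives~(i), and~(ii) holds because every~$K \in \Theta(G)$ vanishes on the
closure of~$E$.  Now apply Theorem~\ref{thm:penalty}.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\section{The Lasserre hierarchy and the \texorpdfstring{$k$}{k}-point bound}%
\label{sec:lasserre}

Convergence passes from~$\gamma_r$ to every stronger hierarchy of upper bounds.
By~\eqref{eq:sandwich}, this includes any hierarchy obtained by
enlarging~$\Ccal_r(V)$ inside~$\cop(V)$, such as the hierarchy~$\xi_r$
of~\cite[\S6.2]{BekkerKOV}.  It also includes the following two.

Let~$\sub{V}{k}$ be the family of subsets of~$V$ with at most~$k$ elements.  A
function~$\nu$ on~$\sub{V}{k}$ is \defi{continuous} if
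$(x_1, \ldots, x_k) \mapsto \nu(\{x_1, \ldots, x_k\})$ is.  Both hierarchies
maximize~$\int_V \nu(\{x\})\, d\omega(x)$ over continuous functions~$\nu$ that
satisfy~$\nu(\emptyset) = 1$ and vanish on sets that are not independent.  In
the \defi{Lasserre hierarchy}~$\lass{k}(G)$, the domain of~$\nu$
is~$\sub{V}{2k}$ and~$(S, T) \mapsto \nu(S \cup T)$ must be positive
semidefinite on~$\sub{V}{k}$.  In the \defi{$k$-point bound}~$\Delta_k(G)$, the
domain is~$\sub{V}{k}$ and
\[
  (M_Q\nu)(S, T) = \nu(Q \cup S \cup T)
\]
must be positive semidefinite on~$\sub{V}{1}$ for every~$Q \in \sub{V}{k-2}$.
The next result and its argument are due to Bekker, Kuryatnikova, Oliveira, and
Vera~\cite[Theorems~3.1 and~4.3]{BekkerKOV}.

\begin{theorem}
  If~$G$ is a homogeneous graph and~$r \geq 1$, then
  \[
    \alpha_\omega(G) \leq \lass{r+2}(G) \leq \Delta_{r+3}(G) \leq \gamma_r(G).
  \]
  Hence~$\lass{k}(G)$ and~$\Delta_k(G)$ tend to~$\alpha_\omega(G)$ for the
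  graphs of Theorems~\ref{thm:sphere} and~\ref{thm:thick}.
\end{theorem}

\begin{proof}
Given a measurable independent set~$I$, let
$\nu(\{x_1, \ldots, x_k\}) = F_I(x_1, \ldots, x_k)$ and~$\nu(\emptyset) = 1$.
This function is continuous by~\eqref{eq:continuous}, and~$\nu(S \cup T)$ is the
inner product in~$L^2(\Gamma)$ of the indicators of the
events~$\sigma S \subseteq I$ and~$\sigma T \subseteq I$.  So~$\nu$ is feasible
for~$\lass{r+2}(G)$ with value~$\omega(I)$, which proves the first inequality.
The second follows by restricting a feasible solution to~$\sub{V}{r+3}$, since
$Q \cup S \cup T = (Q \cup S) \cup (Q \cup T)$.

For the third, let~$\nu$ be feasible for~$\Delta_{r+3}(G)$.  The diagonals of
the kernels~$M_Q\nu$ show that~$\nu \geq 0$ on~$\sub{V}{r+2}$.  Set~$\Phi_0 = 1$
and~$\Phi_t = \int_{V^t} \nu(\{v_1, \ldots, v_t\})\, d\omega(v)$; we may assume
that the objective value~$\Phi_1$ is positive.  For~$0 \leq t \leq r$
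and~$Q = \{v_1, \ldots, v_t\}$, apply~\eqref{eq:psd-measure} to~$M_Q\nu$ and the
measure that has mass~$c \in \R$ at~$\emptyset$ and equals~$\omega$ on the
singletons.  Integrating over~$v$ gives
$c^2 \Phi_t + 2c\Phi_{t+1} + \Phi_{t+2} \geq 0$ for all~$c$,
so~$\Phi_{t+1}^2 \leq \Phi_t \Phi_{t+2}$.  By induction,~$\Phi_0$,
\dots,~$\Phi_{r+2}$ are positive and~$\Phi_{r+2} / \Phi_{r+1} \geq \Phi_1$.

The kernel
\[
  A(x, y) = \frac{1}{\Phi_{r+1}} \int_{V^r} \nu(\{x, y, v_1, \ldots, v_r\})\,
  d\omega(v)
\]
is continuous and positive semidefinite, vanishes on~$E$, and has trace~$1$.
Integrating~\eqref{eq:cone} against the nonnegative symmetric
function~$\nu(\{x_1, \ldots, x_{r+2}\})$ shows that $A \in \Ccal_r^*(V)$.  Hence
$\gamma_r(G) \geq \langle A, J\rangle = \Phi_{r+2} / \Phi_{r+1} \geq \Phi_1$.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\end{document}
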